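\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{remar}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\WD}{WD}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\oF}{\mathfrak o_F}
\newcommand{\ord}{{\mathfrak A}}
\newcommand{\uz}{\mathbf U(\ord)}
\newcommand{\kU}{\mathfrak K(\ord)}
\newcommand{\Ip}{\mathfrak I(\pi)}
\newcommand{\Iw}{\mathfrak I_{\omega}}
\newcommand{\EJ}{E^{\times}J}
\newcommand{\brac}[3]{\langle #1,#2 \rangle_{#3}}

\title{Unicity of types for supercuspidals\\ via the mirabolic subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
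\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field, $\oF$ is its ring of integers and $\varpi$ is a uniformiser. We fix $N>1$ and put $G=\GL_N(F)$ and $K=\GL_N(\oF)$. The Weil group of $F$ and its inertia subgroup are written $W_F$ and $I_F$. Representations are always smooth and complex.

\begin{defi}
The \textbf{inertial support} $\Ip$ of an irreducible supercuspidal representation $\pi$ of $G$ consists of the isomorphism classes of the twists $\pi\otimes\chi\circ\det$ by unramified quasicharacters $\chi$ of $F^{\times}$.
\end{defi}

\begin{defi}
An irreducible representation $\tau$ of $K$ is a \textbf{type} for $\Ip$ if the irreducible representations of $G$ which contain $\tau$ are exactly the members of $\Ip$.
\end{defi}

We give a short proof of the following theorem of Pa\v{s}k\=unas \cite{pa}.

\begin{thm}\label{main}
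For every irreducible supercuspidal representation $\pi$ of $G$ there is, up to isomorphism, exactly one irreducible representation $\tau$ of $K$ which is a type for $\Ip$. Its multiplicity in $\pi|_K$ is one.
\end{thm}

As in \cite{pa}, one obtains an inertial form of the local Langlands correspondence $\pi'\mapsto\WD(\pi')$.

\begin{cor}\label{inertial}
Let $\varphi$ be the restriction to $I_F$ of an irreducible $N$-dimensional representation of $W_F$. Up to isomorphism, exactly one irreducible representation $\tau(\varphi)$ of $K$ satisfies
$$\pi'|_K\mbox{ contains }\tau(\varphi)\iff \WD(\pi')|_{I_F}\cong\varphi$$
for all infinite dimensional irreducible representations $\pi'$ of $G$. Its multiplicity in any such $\pi'$ is at most one.
\end{cor}

The case $N=2$ is due to Henniart \cite{he}. The proof in \cite{pa} decomposes $\pi|_K$ by Mackey's formula and excludes each non-trivial double coset by perturbing a Bushnell--Kutzko simple type. The perturbation depends on the double coset and on the simple stratum. It calls on the intertwining of simple characters, tame corestriction, split types, Green's character formula and Zsigmondy's theorem, with separate arguments for small residue fields. The question has since been studied for other groups: by Latham \cite{la} in depth zero, by Latham and Nevins \cite{ln} for tame representations, and by Yamamoto \cite{ya} and Xie \cite{xi} for inner forms of $\GL_N$, where unicity can fail. These works restrict the supercuspidals considered, and we know of no second proof of Theorem \ref{main} in full.

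Our proof replaces the perturbations by one count of dimensions, which is the same for all $\pi$, $N$ and $F$. Beyond generalities on smooth representations, it has two inputs. One is that $\pi$ is compactly induced from the normaliser of a principal order \cite{bk}. The nature of the inducing representation plays no role. The other is the classical theorem of Gelfand and Kazhdan that $\pi$ remains irreducible on the mirabolic subgroup $P$. Let $e$ be the period of the order and let $Q=P\cap K$. We show that
$$\dim\Hom_Q(\tau,\pi)\le e\,\dim\Hom_K(\tau,\pi)$$
if $\tau$ is a type, and that this inequality fails if $\tau$ occurs in the Mackey component of a non-trivial double coset.

Two ingredients are taken from the strategy of \cite{pa}: the Mackey decomposition relative to the normaliser of the order, and the fact that a type compactly induces to a finite sum of twists of $\pi$. The latter goes back to \cite{bk1}(5.2) and is reproved below. The mirabolic subgroup was brought to bear on simple types by Bushnell and Henniart \cite{bh} and by Pa\v{s}k\=unas and Stevens \cite{ps}, in order to construct Whittaker functions. No result of \cite{pa}, \cite{bh} or \cite{ps} is used here.

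Section \ref{prelim} states the two inputs and fixes notation. In section \ref{existence} we see that the trivial double coset produces types. Section \ref{key} proves the upper bound displayed above, and section \ref{cosets} proves the lower bound. They are compared in section \ref{over}.

\section{Notation and Preliminaries}\label{prelim}

Let $V=F^N$ be the space of column vectors, and let $Z=F^{\times}$ be the centre of $G$. A vector is \emph{primitive} in an $\oF$-lattice $L$ of $V$ if it lies in $L\setminus\varpi L$. Each non-zero vector of $V$ is uniquely of the form $\varpi^kx$ with $k\in\ZZ$ and $x$ primitive in $L$.

For representations $\sigma$, $\sigma'$ of a group $H$ we write
$$\brac{\sigma}{\sigma'}{H}=\dim_{\CC}\Hom_H(\sigma,\sigma'),$$
allowing the value $\infty$. If $H\le G$ and $g\in G$, then $\sigma^g$ is the representation $x\mapsto\sigma(g^{-1}xg)$ of $gHg^{-1}$.

\subsection{Principal orders}\label{orders}

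A reference for this material is \cite{bk}\S1.1. A \emph{principal order} $\ord$ of period $e$ is the ring of endomorphisms of $V$ preserving each member of a strictly decreasing chain of lattices $(L_i)_{i\in\ZZ}$ such that, for some $\Pi\in G$ and all $i$,
$$\Pi L_i=L_{i+1},\qquad \varpi L_i=L_{i+e}.$$
Its unit group is denoted by $\uz$, and its normaliser is $\kU=\Pi^{\ZZ}\uz$. The quotient $\kU/Z\uz$ is cyclic of order $e$. As $\det\Pi$ has valuation $N/e$, an element of $\kU$ lies in $\uz$ precisely when its determinant is a unit.

Define a surjection $\nu:V\setminus\{0\}\to\ZZ$ by $\nu(v)=\max\{i:v\in L_i\}$. It is $\uz$-invariant, and
\begin{equation}\label{val}
\nu(\varpi v)=\nu(v)+e,\qquad \nu(v+w)=\nu(v)\ \mbox{ if }\nu(v)<\nu(w).
\end{equation}

Any vector of $L_0\setminus L_1$ is the last member of a basis of $L_0$ whose reduction is adapted to the flag $L_{e-1}/L_e\subset\dots\subset L_0/L_e$. Hence $\uz$ is transitive on $L_0\setminus L_1$ and, conjugating by powers of $\Pi$, on every $L_i\setminus L_{i+1}$. This set generates $L_i$. So every $\uz$-stable lattice is equal to $L_i$, where $i$ is the minimum of $\nu$ on it.

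\subsection{The mirabolic subgroup}

Let $P$ be the stabiliser in $G$ of the last standard basis vector of $V$, and let $Q=P\cap K$. The group $K$ is transitive on the primitive vectors of $\oF^N$, so we may identify $K/Q$ with the set of these vectors. It also follows that
\begin{equation}\label{iwasawa}
G=ZK\cdot P,\qquad ZK\cap P=Q.
\end{equation}

\subsection{Supercuspidal representations}

Let $\pi$ be an irreducible supercuspidal representation of $G$. Recall that $\pi$ is admissible. These are the two results on which the proof rests.

\begin{thm}[Bushnell--Kutzko, \cite{bk}(8.4.1)]\label{BK}
There are a simple type $(J,\lambda)$, attached to a principal order $\ord$ and a field $E=F[\beta]$, and an extension $\Lambda$ of $\lambda$ to $\EJ$, such that $\pi\cong\cInd_{\EJ}^G\Lambda$.
\end{thm}

In level zero one reads $E=F$ and $J=\uz$. All we need to know about these objects is that $\EJ$ is an open subgroup of $\kU$ containing $Z$, and that $\EJ\cap\uz=J$.

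\begin{thm}[Gelfand--Kazhdan \cite{gk}, see \cite{bz}\S5, in particular 5.18]\label{GK}
The restriction of $\pi$ to $P$ is irreducible.
\end{thm}

The references use the group of matrices with last row $(0,\dots,0,1)$. The automorphism $g\mapsto{}^tg^{-1}$ carries that group onto $P$ and preserves supercuspidality.

\subsection{The Setup}\label{setup}

Fix $\pi$, with central character $\omega$, and fix any data as in Theorem \ref{BK} with $\uz\le K$. This inclusion can always be arranged by conjugation. By section \ref{orders} we may number the chain of $\ord$ so that $L_0=\oF^N$. Put
$$\tilde\rho=\Ind_{\EJ}^{\kU}\Lambda,\qquad \rho=\tilde\rho|_{\uz},$$
so that $\pi\cong\cInd_{\kU}^G\tilde\rho$. For $g\in G$ let
$$K_g=K\cap g\kU g^{-1}=K\cap g\uz g^{-1},\qquad \tau_g=\Ind_{K_g}^K\rho^g.$$
In particular $\tau_1=\Ind_{\uz}^K\rho$. Mackey's formula reads
\begin{equation}\label{mackey}
\pi|_K\cong\bigoplus_{g\in K\backslash G/\kU}\tau_g.
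\end{equation}

Let $\Iw$ be the set of members of $\Ip$ with central character $\omega$, and let $X$ be the group of characters of $\kU/Z\uz$. Since $\det\Pi$ is not a unit, every $\xi\in X$ is the restriction of $\chi\circ\det$ for some unramified $\chi$. Conversely, if $\chi$ is unramified and $\chi\circ\det$ is trivial on $Z$, then its restriction to $\kU$ lies in $X$. Thus
\begin{equation}\label{twists}
\xi\longmapsto\pi_{\xi}=\cInd_{\kU}^G(\tilde\rho\otimes\xi)
\end{equation}
maps $X$ onto $\Iw$. Writing $s=|\Iw|$, we get $s\le|X|=e$.

\section{Existence}\label{existence}

\begin{prop}\label{exist}
If $\sigma$ is a representation of $G$ with central character $\omega$, then
\begin{equation}\label{frob}
\brac{\tau_1}{\sigma}{K}=\sum_{\xi\in X}\brac{\pi_{\xi}}{\sigma}{G}.
\end{equation}
Every irreducible summand of $\tau_1$ is a type for $\Ip$.
\end{prop}

\begin{proof}
The restriction of $\tilde\rho$ to $Z\uz$ induces to the representation $\bigoplus_{\xi\in X}\tilde\rho\otimes\xi$ of $\kU$. So Frobenius reciprocity gives
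$$\brac{\tau_1}{\sigma}{K}=\brac{\rho}{\sigma}{\uz}=\brac{\tilde\rho}{\sigma}{Z\uz}=\sum_{\xi}\brac{\tilde\rho\otimes\xi}{\sigma}{\kU}=\sum_{\xi}\brac{\pi_{\xi}}{\sigma}{G}.$$

Let $\tau$ be an irreducible summand of $\tau_1$. By \eqref{mackey} it occurs in $\pi$, and hence in each unramified twist of $\pi$. Conversely, let $\pi'$ be an irreducible representation of $G$ containing $\tau$. Its central character agrees with $\omega$ on $\oF^{\times}$, so some unramified twist $\sigma$ of $\pi'$ has central character $\omega$. By \eqref{frob}, $\sigma\cong\pi_{\xi}$ for some $\xi$, and therefore $\pi'\in\Ip$.
\end{proof}

\section{Key}\label{key}

In this section $\tau$ is any type for $\Ip$, and $m=\brac{\tau}{\pi}{K}$, so that $1\le m<\infty$. Extend $\tau$ to a representation $\tilde\tau$ of $ZK$ by letting $Z$ act through $\omega$, and put $I=\cInd_{ZK}^G\tilde\tau$.

\begin{lem}\label{split}
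We have $I\cong\bigoplus_{\sigma\in\Iw}\sigma^{\oplus m}$.
\end{lem}

\begin{proof}
For $\sigma\in\Iw$ we have $\brac{I}{\sigma}{G}=\brac{\tau}{\sigma}{K}=m$. A choice of basis in each $\Hom_G(I,\sigma)$ defines a map
$$f:I\longrightarrow\bigoplus_{\sigma\in\Iw}\sigma^{\oplus m}.$$
If $f$ were not surjective, its image would be killed by a non-zero map from the target to some $\sigma$. By Schur's lemma, that would give a linear relation among the members of a basis. So $f$ is surjective.

As $\kU/Z$ is compact, representations of $\kU$ on which $Z$ acts by $\omega$ are semisimple. Hence the functor $\Hom_G(\pi_{\xi},-)=\Hom_{\kU}(\tilde\rho\otimes\xi,-)$ is exact on representations of $G$ with central character $\omega$, and so $f$ splits.

The kernel $I'$ of $f$ is thus a direct summand of $I$. It is finitely generated, and $\brac{I'}{\sigma}{G}=m-m=0$ for all $\sigma\in\Iw$. If $I'$ were non-zero, it would have an irreducible quotient. Being a quotient of $I$, this would contain $\tau$ and have central character $\omega$. It would then lie in $\Iw$, because $\tau$ is a type. Hence $I'=0$.
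\end{proof}

\begin{prop}\label{upper}
We have $\brac{\tau}{\pi}{Q}\le sm$.
\end{prop}

\begin{proof}
By \eqref{iwasawa}, restriction of functions is an isomorphism $I|_P\cong\cInd_Q^P(\tau|_Q)$. As $Q$ is open in $P$, Frobenius reciprocity and Lemma \ref{split} give
$$\brac{\tau}{\pi}{Q}=\brac{I}{\pi}{P}=m\sum_{\sigma\in\Iw}\brac{\sigma}{\pi}{P}.$$
By Theorem \ref{GK}, both $\sigma|_P$ and $\pi|_P$ are irreducible. They have countable dimension, so Schur's lemma applies, and each of the $s$ terms of the sum is at most $1$.
\end{proof}

\section{Double cosets}\label{cosets}

For $g\in G$ let $n(g)=|K_g\backslash K/Q|$. This is the number of orbits of $K_g$ on the primitive vectors of $L_0$.

\begin{lem}\label{lower}
For every irreducible representation $\tau$ of $K$ and every $g\in G$,
$$\brac{\tau}{\tau_g}{Q}\ge n(g)\brac{\tau}{\tau_g}{K}.$$
\end{lem}

\begin{proof}
The representation $\tau_g$ is a space of functions on $K$, on which $K$ acts by right translation. As a representation of $Q$ it is the direct sum, over $D\in K_g\backslash K/Q$, of the subspaces $W_D$ of functions supported on $D$. A $K$-stable space of functions which all vanish on $D$ is zero. Therefore composition with the projection onto $W_D$ is an injection
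$$\Hom_K(\tau,\tau_g)\hookrightarrow\Hom_Q(\tau,W_D).$$
Now sum over the $n(g)$ double cosets $D$.
\end{proof}

\begin{prop}\label{orbits}
We have $n(g)\ge e$ for all $g\in G$, and $n(g)>e$ if $g\notin K\kU$.
\end{prop}

\begin{proof}
Let $L=g^{-1}L_0$, and let $T$ be the set of values of $\nu$ on the primitive vectors of $L$. The function $v\mapsto\nu(g^{-1}v)$ is $K_g$-invariant, so $n(g)\ge|T|$. Since $\nu$ is surjective and every non-zero vector is a power of $\varpi$ times a primitive one, \eqref{val} shows that $T$ meets every residue class modulo $e$. Hence $n(g)\ge e$.

Suppose that $n(g)=e$, so that $T$ meets each class exactly once. Let $a=\min T$, and choose $y$ primitive in $L$ with $\nu(y)=a$. Then $L\subseteq L_a$ and $a+e\notin T$. If $x$ were primitive in $L$ with $\nu(x)>a+e$, then $x+\varpi y$ would be primitive in $L$ with $\nu(x+\varpi y)=a+e$, by \eqref{val}. So $\nu(x)<a+e$ for all primitive $x$.

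A vector outside $L$ has the form $\varpi^{-k}x$ with $k\ge1$ and $x$ primitive, so its value under $\nu$ is less than $a$. This proves that $L=L_a=\Pi^aL_0$. Thus $g\Pi^a\in K$, and $g\in K\kU$.
\end{proof}

\section{Inertial correspondence}\label{over}

We now prove Theorem \ref{main}, together with the supplements to it given in the last section of \cite{pa}.

\begin{thm}[Main]\label{full}
Let $\pi\cong\cInd_{\EJ}^G\Lambda$ be an irreducible supercuspidal representation of $G$, presented as in Theorem \ref{BK} with $\uz\le K$.
\begin{itemize}
\item[(i)] The representation $\Ind_J^K\lambda$ is irreducible, is a type for $\Ip$, and occurs in $\pi|_K$ with multiplicity one.
\item[(ii)] Let $\tau$ be an irreducible representation of $K$ such that
$$\pi'|_K\mbox{ contains }\tau\iff\pi'\in\Ip$$
for all infinite dimensional irreducible representations $\pi'$ of $G$. Then $\tau\cong\Ind_J^K\lambda$.
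\end{itemize}
\end{thm}

\begin{proof}
Let $\tau$ be any type for $\Ip$; there is one by Proposition \ref{exist}. Put $m_g=\brac{\tau}{\tau_g}{K}$ and $m=\brac{\tau}{\pi}{K}=\sum_gm_g$, where $g$ runs over $K\backslash G/\kU$. Proposition \ref{orbits}, Lemma \ref{lower} with \eqref{mackey}, Proposition \ref{upper} and the bound $s\le e$ give, in this order,
$$em\ \le\ \sum_g n(g)m_g\ \le\ \brac{\tau}{\pi}{Q}\ \le\ sm\ \le\ em.$$
So equality holds throughout.

By Proposition \ref{orbits}, equality in the first place forces $m_g=0$ for $g\notin K\kU$. Hence $\tau$ occurs in $\tau_1$. Equality in the last place gives $s=e$, so the representations $\pi_{\xi}$ in \eqref{twists} are pairwise non-isomorphic. Then \eqref{frob} gives $\brac{\tau_1}{\pi}{K}=1$. As $\tau_1$ is a summand of $\pi|_K$, it must be irreducible and occur there exactly once. Thus $\tau\cong\tau_1$, which proves Theorem \ref{main}.

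Since $\EJ\cap\uz=J$, Mackey's formula shows that $\Ind_J^{\uz}\lambda$ is a summand of $\rho$. So $\Ind_J^K\lambda$ is a non-zero summand of the irreducible representation $\tau_1$, and (i) follows.

For (ii) it remains to see that $\tau$ is a type, that is, that it occurs in no finite dimensional irreducible representation of $G$. Such a representation is a character $\chi\circ\det$. Its restriction to $K$ also occurs in the normalised principal series $\chi\times\dots\times\chi$, which is irreducible by \cite{bz2} Theorem 4.2. This principal series is infinite dimensional and not supercuspidal, so by hypothesis it does not contain $\tau$. Hence neither does $\chi\circ\det$.
\end{proof}

\begin{remar}
The argument also characterises the type in terms of $\pi|_K$ and $e$. Every irreducible summand $\tau$ of $\pi|_K$ satisfies $\brac{\tau}{\pi}{Q}\ge e\brac{\tau}{\pi}{K}$, and equality holds for the type and for no other summand.
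\end{remar}

\begin{proof}[Proof of Corollary \ref{inertial}]
The reduction is the same as in \cite{pa}. Let $\varphi_1$ be an irreducible representation of $W_F$ extending $\varphi$. The local Langlands correspondence is a bijection which respects twisting by quasicharacters and matches irreducible representations of $W_F$ with supercuspidals. So $\varphi_1=\WD(\pi)$ for a supercuspidal $\pi$, and by Theorem \ref{full} it suffices to show that
$$\WD(\pi')|_{I_F}\cong\varphi\iff\pi'\in\Ip.$$
The implication from right to left is clear. Conversely, let $\varphi_2$ be the representation of $W_F$ underlying $\WD(\pi')$, and assume that $\varphi_2|_{I_F}\cong\varphi$. The cyclic group $W_F/I_F$ has an eigenvector in the non-zero finite dimensional space $\Hom_{I_F}(\varphi_1,\varphi_2)$. This is a non-zero $W_F$-map $\varphi_1\otimes\chi\to\varphi_2$ with $\chi$ unramified. It is an isomorphism, since $\varphi_1$ is irreducible and the dimensions agree. The kernel of the monodromy operator is a non-zero subrepresentation of $\varphi_2$, so that operator vanishes. Hence $\pi'\cong\pi\otimes\chi\circ\det$.
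\end{proof}

\end{document}
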